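\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\newcommand{\abc}{{(a,b,c)}}
\newcommand{\abcprime}{{(a',b',c')}}
\DeclareMathOperator{\newt}{Newt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that the lifted Vianna tori are distinct}
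\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chanda, Hirschi and Wang distinguished the lifts of Vianna's tori to $\bP^n$ by
computing their Newton polytopes. We give a short proof of their theorem using the
standard complex structure. By Sard's theorem the disks through a generic point are
regular, and in homogeneous coordinates these disks are easy to list.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction}

A Lagrangian torus in $\bP^n$ is \emph{monotone} if the symplectic area of the disks
it bounds is a fixed positive multiple of their Maslov index. A monotone torus is
\emph{exotic} if no symplectomorphism of $\bP^n$ carries it to the Clifford torus.
Exotic tori originate in the work of Chekanov \cite{Che96}, and they are usually told
apart by the \emph{disk potential}, the Laurent polynomial which counts holomorphic
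disks of Maslov index two.

Vianna \cite{Via16} attached a monotone torus $T_\abc\subset\bP^2$ to every
\emph{Markov triple}, that is, to every solution of $a^2+b^2+c^2=3abc$ in positive
integers, and found the Newton polygon of its potential. Chanda, Hirschi and Wang
\cite{CHW23} lifted these tori to tori $\ol T_\abc\subset\bP^n$ and proved the theorem
below. They extend Lagrangian mutation to higher dimensions, apply the wall-crossing
formula of \cite{PT20}, and argue by induction over the Markov tree. A second approach,
due to Diogo, Tonkonog, Vianna and Wu \cite{DTVW26}, goes through a general formula for
the potential of a torus lifted from a divisor. That formula is proved by stretching
the neck and analysing the limiting holomorphic buildings, following \cite{BK13}.

Our proof deforms neither the tori nor the complex structure. The preimage of
$\ol T_\abc$ under the Hopf map is the product of a torus in $\C^3$ with $n-2$ unit
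circles. A disk of Maslov index two has the least possible area, so it is constant in
all factors but one. Hence it either comes from $\bP^2$ or is one of $n-2$ coordinate
disks. The standard complex structure need not be regular for all disks, but we show in
\S\ref{subsec:count} that it is regular for those through a generic point, and only
those are counted. Apart from the foundations of disk counting, the one symplectic
result we quote is Vianna's computation in $\bP^2$, on which both earlier proofs also
rely.

\begin{theorem}[{\cite[Theorem 1.1]{CHW23}}]\label{thm:main}
Let $n\ge3$ and let $\abc$ be a Markov triple. Then $\ol T_\abc\subset\bP^n$ is a
monotone Lagrangian torus whose disk potential has an $n$-dimensional simplex as its
Newton polytope. The three edges of one triangular face have affine lengths $a$, $b$
and $c$, and all remaining edges have affine length $1$. Consequently, a
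symplectomorphism of $\bP^n$ can take $\ol T_\abc$ to $\ol T_\abcprime$ only if the two
triples agree up to order.
\end{theorem}

Since there are infinitely many Markov triples, we recover the following.

\begin{cor}
Every $\bP^n$ with $n\ge3$ contains infinitely many pairwise non-symplectomorphic
exotic tori.
\end{cor}

\begin{remark}
Several ingredients have precedents. The disk count in Theorem~\ref{thm:count} is what
one obtains, with precise signs, by iterating \cite[Theorem A]{DTVW26}; our
contribution is its proof. Describing disks by homogeneous coordinates and Blaschke
factors is the method of Cho and Oh \cite{CO06} for toric fibres. Disks are lifted
through circle bundles in \cite[Lemma 7.1]{BK13}, and Kim \cite{Kim26} compares disk
counts across GIT quotients, assuming that the complex structure is regular. The
products of Hopf lifts of Vianna tori with circles were studied by Brendel
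\cite{Bre23}, using displacement energy. Finally, Lemma~\ref{lem:generic} is modelled
on the theorem that rational curves through a very general point are free
\cite[\S II.3]{Kol96}. Its linear half is the reason why disks on homogeneous
Lagrangians are regular \cite{EL15}.
\end{remark}

\section{Geometric Preliminaries}

We first recall how disks are counted and show that the standard complex structure may
be used to count them. We then describe the lifted tori through the Hopf map.

Throughout, $m\ge2$ and $\bP^m$ is the symplectic reduction of the sphere
$S=\{|Z|^2=m+1\}$ in $(\C^{m+1},\sum dx_j\wedge dy_j)$. A line then has area
$(m+1)\pi$ and Maslov index $2(m+1)$. Thus a Lagrangian torus is monotone exactly when
area equals $\frac\pi2$ times Maslov index. Maslov indices are even, as tori are
orientable. We write $\bD$ for the closed unit disk and $G$ for the two-dimensional
group of its automorphisms fixing $1\in\del\bD$. Homology has integer coefficients
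unless stated otherwise.

\subsection{Disks through a generic point}\label{subsec:count}

Let $K\subset\bP^m$ be a monotone Lagrangian torus with an orientation and a spin
structure. A disk $u\colon(\bD,\del\bD)\to(\bP^m,K)$ \emph{passes through} $p\in K$ if
$u(1)=p$. If $u$ is holomorphic for a compatible almost complex structure $J$, let
$D_u$ be its linearised Cauchy--Riemann operator, acting on sections of the bundle pair
$(u^*T\bP^m,u^*TK)$. For any such operator $D$, let $D^\circ$ be its restriction to the
sections vanishing at $1$. Call $(J,p)$ \emph{regular} if $D_u^\circ$ is onto for every
$J$-holomorphic disk $u$ of Maslov index two through $p$.

We use two standard facts; see \cite[\S6]{Via14} for the first and
\cite[\S8.1]{FOOO09} for the second.
\begin{enumerate}
\item[(F1)] For regular $(J,p)$ there are, modulo $G$, finitely many $J$-holomorphic
disks of Maslov index two through $p$. Their signed number $N_K(\beta)$ in a class
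$\beta\in\pi_2(\bP^m,K)$ is independent of $(J,p)$.
\item[(F2)] The orientation and spin structure of $K$ orient the determinant lines
$\det D^\circ$ continuously, as $u$ ranges over all smooth disks through $p$ and $D$
over all Cauchy--Riemann operators on $(u^*T\bP^m,u^*TK)$. The sign of a disk in (F1)
compares this orientation of $\ker D_u^\circ\cong\operatorname{Lie}(G)$ with a fixed
orientation of $G$. Another orientation or spin structure changes each $N_K(\beta)$ at
most by a sign.
\end{enumerate}
In (F1) it is enough that the disks through $p$ be regular. Indeed, disks of least area
cannot bubble, so by Gromov compactness and the implicit function theorem this finite
signed set is unchanged when $J$ is replaced by a nearby generic structure. We set
$N_K(\beta)=0$ if $\beta$ does not have Maslov index two.

From now on, \emph{holomorphic} refers to the standard complex structure $J_0$.

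\begin{lemma}\label{lem:generic}
The pair $(J_0,p)$ is regular for almost every $p\in K$.
\end{lemma}

\begin{proof}
Call a holomorphic disk $u$ \emph{free} if evaluation at $1$ maps $\ker D_u$ onto
$T_{u(1)}K$. We show that all disks through almost every point are free, and then that
free disks are regular.

We work in the second countable Banach manifold of $W^{1,r}$-disks with boundary on
$K$, for some $r>2$. Let $Z_k$ be the set of holomorphic disks with $\dim\ker D_u=k$.
Near a given $u\in Z_k$, the holomorphic disks are the zeros of a smooth map $F$ to a
Banach space, and the derivative of $F$ at a zero $v$ is identified with $D_v$. Let
$\Pi$ be a bounded projection onto the image of $dF_u$. By the implicit function
theorem, $M=(\Pi\circ F)^{-1}(0)$ is a smooth $k$-manifold near $u$. It contains every
holomorphic disk $v$ near $u$, and $\ker D_v\subset T_vM$. If $v\in Z_k$, this inclusion
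is an equality by dimension. Hence the non-free disks of $Z_k$ near $u$ are critical
points of the smooth map $M\to K$, $v\mapsto v(1)$. Countably many such neighbourhoods
cover each $Z_k$. By Sard's theorem, the points through which a non-free disk passes
form a set of measure zero.

Now let $u$ be free. As $J_0$ is integrable, $D_u$ is the Dolbeault operator of
$u^*T\bP^m$. By duality \cite[Appendix C]{MS12}, its cokernel is dual to the space of
holomorphic $1$-forms $\eta$ on $\bD$ with values in $u^*T^*\bP^m$ such that
$\eta(\xi)$ restricts to a real form on $\del\bD$ for every section $\xi$ of $u^*TK$.
Take such an $\eta$. For $\xi\in\ker D_u$ we have $\eta(\xi)=df$, where $f$ is
holomorphic and $\operatorname{Im}f$ is constant on $\del\bD$. So $\eta(\xi)=0$. Since
$u$ is free and $K$ is Lagrangian, the sections $\xi\in\ker D_u$ span $u^*T\bP^m$ over
$\C$ at $1$, and therefore near $1$. Thus $\eta$ vanishes on an open set, hence
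everywhere, and $D_u$ is onto. Using freeness once more, we can correct any solution of
$D_u\xi=\alpha$ to vanish at $1$. So $D_u^\circ$ is onto as well.
\end{proof}

\subsection{Lifting tori}\label{subsec:lift}

For a Lagrangian torus $K\subset\bP^m$, let $\wh K\subset S$ be its preimage under the
Hopf map. This is a Lagrangian submanifold of $\C^{m+1}$. The circle bundle
$\wh K\to K$ is trivial, because its Euler class is proportional to $[\omega]|_K=0$ and
$H^2(K)$ has no torsion. So $\wh K$ is a torus, and $H_1(K)=H_1(\wh K)/\Z h$, where $h$
is the class of a fibre. Homotopy lifting and the $2$-connectedness of $S$ give
\begin{equation}\label{eq:classes}
\pi_2(\bP^m,K)\cong\pi_2(\C^{m+1}\sm0,\wh K)\cong H_1(\wh K).
\end{equation}
We use this to regard $N_K$ as a function on $H_1(\wh K)$. The boundary map $\del$
becomes the projection $H_1(\wh K)\to H_1(K)$.

For $\beta\in H_1(\wh K)$, let $\pi A(\beta)$ be the area of any disk in $\C^{m+1}$
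with boundary $\beta$. Then $A$ is linear and $A(h)=m+1$. A disk $U$ in
$(\C^{m+1}\sm0,\wh K)$ and its projection $[U]$ to $\bP^m$ have the same area, as one
sees by pushing $U$ radially into $S$. They also have the same Maslov index, since the
kernel of the projection along $U$ is the trivial bundle pair $(\C U,i\R U)$. Therefore
$K$ is monotone if and only if the Maslov class of $\wh K$ is $2A$. In that case $A$
takes integer values, and the classes of Maslov index two are those with $A=1$.

Fix $n\ge3$. We write points of $\bP^n$ as $[w:z]$, with $w\in\C^3$ and
$z=(z_3,\dots,z_n)$, and let $\bT^{n-2}\subset\C^{n-2}$ be the product of unit circles.

\begin{defn}\label{def:lift}
The \emph{lift} of a Lagrangian torus $L\subset\bP^2$ is
\[
\ol L=\{[w:z]\;:\;w\in\wh L,\ z\in\bT^{n-2}\}\subset\bP^n .
\]
We denote its projection $[w:z]\mapsto[w]$ by $q\colon\ol L\to L$.
\end{defn}

As $|w|^2=3$ on $\wh L$, the lift lies in the level set where
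$|z_j|^2/(|w|^2+|z|^2)=\frac1{n+1}$ for all $j$. It is the preimage of $L$ under the
reduction of this level set by $\bT^{n-2}$. So for $L=T_\abc$ we obtain the lifted
Vianna torus $\ol T_\abc$ of \cite[\S2.2]{CHW23}.

A section $s$ of $\wh L\to L$ gives a diffeomorphism
\begin{equation}\label{eq:trivial}
L\times\bT^{n-2}\longrightarrow\ol L,\qquad (y,z)\longmapsto[s(y):z],
\end{equation}
so $\ol L$ is a torus. Its Hopf preimage is the product $\wh L\times\bT^{n-2}$, so it
is Lagrangian. By \eqref{eq:classes}, its disk classes form the group
\[
H_1(\wh L)\oplus\Z e_3\oplus\dots\oplus\Z e_n,
\]
where $e_j$ is the class of the circle $|z_j|=1$. Areas and Maslov indices add in
products, and $e_j$ has area $\pi$ and Maslov index two. Hence \emph{$\ol L$ is
monotone whenever $L$ is}.

\section{A Disk Count for the Lifted Tori}\label{sec:count}

In this section $L\subset\bP^2$ is any monotone Lagrangian torus. We list the disks of
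Maslov index two on $\ol L$ and compare their signs with those on $L$. Both steps use
the solution of the classical Schwarz problem:
\begin{equation}\label{eq:schwarz}
\dbar\colon\{f\colon\bD\to\C\;:\;f(\del\bD)\subset i\R,\ f(1)=0\}
\longrightarrow\Omega^{0,1}(\bD)\quad\text{is bijective.}
\end{equation}
This holds for smooth data as well as from $W^{1,r}$ to $L^r$.

\begin{lemma}\label{lem:lift}
Let $K\subset\bP^m$ be a Lagrangian torus and $P\in\wh K$. Every holomorphic disk $u$
on $K$ through $[P]$ has a unique holomorphic lift
$U\colon(\bD,\del\bD)\to(\C^{m+1}\sm0,\wh K)$ with $U(1)=P$.
\end{lemma}

\begin{proof}
Choose a smooth lift $V\colon\bD\to S$ with $V(1)=P$. Since $u$ is holomorphic,
$\dbar V=\alpha V$ for a $(0,1)$-form $\alpha$. The smooth lifts with boundary on
$\wh K$ and value $P$ at $1$ are the maps $e^fV$ with $f$ as in \eqref{eq:schwarz}.
Such a lift is holomorphic exactly when $\dbar f=-\alpha$.
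\end{proof}

\begin{lemma}\label{lem:list}
Let $x\in\wh L$ and $t\in\bT^{n-2}$. Modulo $G$, the holomorphic disks of Maslov index
two on $\ol L$ through $[x:t]$ are the following, each listed once:
\begin{enumerate}
\item[(a)] for $j=3,\dots,n$, the disk
$\zeta\mapsto[x:t_3:\dots:\zeta t_j:\dots:t_n]$, in the class $e_j$;
\item[(b)] for each holomorphic disk $u$ of Maslov index two on $L$ through $[x]$,
taken modulo $G$, the disk $\ol u=[w:t]$, where $w$ is the lift of $u$ with $w(1)=x$.
It has the same class in $H_1(\wh L)$ as $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The listed disks have area $\pi$, hence Maslov index two. They are distinct modulo $G$,
since the classes in (a) occur only once and $\ol u$ projects to $u$.

Conversely, lift a disk of Maslov index two through $[x:t]$ by Lemma~\ref{lem:lift} to
a holomorphic disk $(w,f_3,\dots,f_n)$ on $\wh L\times\bT^{n-2}$ through $(x,t)$. The
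areas of $w,f_3,\dots,f_n$ are nonnegative integer multiples of $\pi$, and they sum to
$\pi$. So one of these maps has area $\pi$ and the others are constant.

If $f_j$ has area $\pi$, it is a Blaschke product of degree one. Then $f_j/t_j\in G$,
and we are in case (a).

If $w$ has area $\pi$, it has no zero. For if $w(\zeta_0)=0$, then
$\frac{1-\bar\zeta_0\zeta}{\zeta-\zeta_0}\,w(\zeta)$ is again a holomorphic disk on the
circle-invariant torus $\wh L$. Its boundary class is that of $w$ minus $h$, so its
area is $\pi-3\pi<0$, which is impossible. Thus $u=[w]$ is a holomorphic disk of area
$\pi$ on $L$, and we are in case (b).
\end{proof}

\begin{theorem}\label{thm:count}
We have $N_{\ol L}(e_j)=\pm1$ for $3\le j\le n$, and $N_{\ol L}(\beta)=\pm N_L(\beta)$
for $\beta\in H_1(\wh L)$. On all other classes $N_{\ol L}$ vanishes.
\end{theorem}

\begin{proof}
The preimage under $q$ of a set of measure zero has measure zero. By
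Lemma~\ref{lem:generic} we can therefore choose $[x:t]\in\ol L$ so that both
$(J_0,[x:t])$ and $(J_0,[x])$ are regular. By Lemma~\ref{lem:list}, it only remains to
see that in case (b) the ratio of the signs of $\ol u$ and $u$ depends only on their
class $\beta$.

Let $w\colon(\bD,\del\bD,1)\to(\C^3\sm0,\wh L,x)$ be any smooth map in the class
$\beta$, and put $u=[w]$ and $\ol u=[w:t]$. The derivative of the holomorphic
projection $[w:z]\mapsto[w]$ gives an exact sequence of bundle pairs
\[
0\longrightarrow(\C^{n-2},i\R^{n-2})\longrightarrow
(\ol u^*T\bP^n,\ol u^*T\ol L)\longrightarrow(u^*T\bP^2,u^*TL)\longrightarrow0,
\]
whose first term is framed by the holomorphic vector fields $z_j\del_{z_j}$. Let
$\mathcal B$ be the space of pairs $(w,\ol D)$, where $\ol D$ is a Cauchy--Riemann
operator on the middle term that restricts to $\dbar$ on the first. The space of maps
$w$ is connected by \eqref{eq:classes}, and for each $w$ the operators $\ol D$ form a
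nonempty affine space. So $\mathcal B$ is connected.

Each $\ol D$ induces an operator $D$ on the last term. By \eqref{eq:schwarz} and the
snake lemma, the projection identifies the kernel and cokernel of $\ol D^\circ$ with
those of $D^\circ$. This gives an isomorphism $\det\ol D^\circ\cong\det D^\circ$ of line
bundles over $\mathcal B$. Both are oriented by (F2), so the isomorphism preserves
orientation everywhere or reverses it everywhere. When $w$ is holomorphic we may take
$\ol D=D_{\ol u}$, and then $D=D_u$. In that case the isomorphism of kernels is the
identity of $\operatorname{Lie}(G)$, because projection commutes with
reparametrisation. Hence the ratio of the signs is the same for all disks in the class
$\beta$.
\end{proof}

\section{Telling the Lifted Tori Apart}

We now read off the Newton polytope of $\ol L$ from that of $L$. What is left is linear
algebra, together with the fact that no Markov number is divisible by $3$.

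\subsection{Newton polytopes}

The \emph{disk potential} of a monotone torus $K\subset\bP^m$ is
\[
W_K=\sum_{A(\beta)=1}N_K(\beta)\,X^{\del\beta}\in\Z[H_1(K)].
\]
Its \emph{Newton polytope} $\newt(W_K)\subset H_1(K;\R)$ is the convex hull of the
exponents that occur with nonzero coefficient. An edge has \emph{affine length} $\ell$
if its endpoints differ by $\ell$ times a primitive vector of $H_1(K)$.

Since $A(h)\ne0$, the map $\del$ restricts to an affine isomorphism from the hyperplane
$\{A=1\}\subset H_1(\wh K;\R)$ onto $H_1(K;\R)$. In particular, no terms of $W_K$
cancel, and
\begin{equation}\label{eq:hull}
\del\text{ maps the convex hull of }\{\beta:N_K(\beta)\ne0\}
\text{ isomorphically onto }\newt(W_K).
\end{equation}
By (F1) and (F2), a symplectomorphism of $\bP^m$ taking $K$ to $K'$ induces a lattice
isomorphism $H_1(K)\to H_1(K')$ taking $\newt(W_K)$ to $\newt(W_{K'})$.

The following is Vianna's computation. He calls the Newton polytope the boundary
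Maslov-2 convex hull.

\begin{theorem}[{\cite[\S4]{Via16}; see also \cite[Theorem 5.1]{Via17}}]
\label{thm:vianna}
The torus $T_\abc\subset\bP^2$ is monotone, and $\newt(W_{T_\abc})$ is a triangle with
edges of affine lengths $a$, $b$ and $c$. Its vertices are primitive, being the
primitive generators of the fan of $\bP(a^2,b^2,c^2)$.
\end{theorem}

\subsection{From the triangle to the simplex}

\begin{prop}\label{prop:simplex}
Let $L\subset\bP^2$ be a monotone Lagrangian torus. Suppose that $\newt(W_L)$ is a
triangle whose vertices are primitive and whose affine edge lengths are prime to $3$.
Then $\newt(W_{\ol L})$ is an $n$-simplex. One triangular face has the same affine edge
lengths as $\newt(W_L)$, and all other edges have affine length $1$.
\end{prop}

\begin{proof}
Let $v_1,v_2,v_3$ be the vertices of $\newt(W_L)$, and let $\beta_i\in H_1(\wh L)$ be
the class of Maslov index two over $v_i$. By \eqref{eq:hull} for $L$, the $\beta_i$ are
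the vertices of the convex hull of the support of $N_L$. They are affinely independent
and lie in the plane $\{A=1\}$, so they are linearly independent. By
Theorem~\ref{thm:count}, the support of $N_{\ol L}$ has the same convex hull as the
$n+1$ linearly independent classes $\beta_1,\beta_2,\beta_3,e_3,\dots,e_n$. By
\eqref{eq:hull} for $\ol L$, the polytope $\newt(W_{\ol L})$ is an $n$-simplex. Its
vertices are the boundaries of these classes in $H_1(\ol L)$, which we denote by
$\ol v_1,\ol v_2,\ol v_3,\gamma_3,\dots,\gamma_n$.

To find the edge lengths, note that $q_*\ol v_i=v_i$ and $q_*\gamma_j=0$. Note also that
a class in $H_1(\ol L)$ is primitive if its image under $q_*$ is. So each
$\ol v_i-\gamma_j$ is primitive. By \eqref{eq:trivial}, the $\gamma_j$ are part of a
basis of $H_1(\ol L)$, so $\gamma_j-\gamma_k$ is primitive for $j\ne k$.

Finally, for $i\ne j$ write $v_i-v_j=\ell\nu$ with $\ell>0$ and $\nu$ primitive, and
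lift $\nu$ to $\wh\nu\in H_1(\wh L)$. Then $\beta_i-\beta_j=\ell\wh\nu+kh$ for some
$k\in\Z$. Applying $A$ gives $0=\ell A(\wh\nu)+3k$. As $\ell$ is prime to $3$, it
divides $k$. Hence $\ol v_i-\ol v_j$ is $\ell$ times the image of
$\wh\nu+\frac k\ell h$ in $H_1(\ol L)$. This image is primitive, because $q_*$ maps it
to $\nu$. So the edge from $\ol v_i$ to $\ol v_j$ has affine length $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Reducing the Markov equation modulo $3$ shows that either all or none of $a,b,c$ are
divisible by $3$. The entries of a Markov triple are pairwise coprime (see the proof of
\cite[Proposition 2.2]{Via16}), so none is. By Theorem~\ref{thm:vianna} we may apply
\S\ref{subsec:lift} and Proposition~\ref{prop:simplex} to $L=T_\abc$. This shows that
$\ol T_\abc$ is a monotone Lagrangian torus with the stated Newton polytope.

The multiset of affine edge lengths of this polytope is invariant under
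symplectomorphisms. It consists of $a$, $b$, $c$ and $\binom{n+1}{2}-3$ further entries
equal to $1$. It therefore determines $\abc$ up to order. \qed

\begin{thebibliography}{DTVW26}

\bibitem[BK13]{BK13} P.~Biran and M.~Khanevsky, \emph{A Floer--Gysin exact sequence for
Lagrangian submanifolds}, Comment. Math. Helv. \textbf{88} (2013), 899--952.

\bibitem[Bre23]{Bre23} J.~Brendel, \emph{Local exotic tori}, arXiv:2310.11359.

\bibitem[CHW23]{CHW23} S.~Chanda, A.~Hirschi and L.~Wang, \emph{Infinitely many
monotone Lagrangian tori in higher projective spaces}, arXiv:2307.06934.

\bibitem[Che96]{Che96} Yu.~V.~Chekanov, \emph{Lagrangian tori in a symplectic vector
space and global symplectomorphisms}, Math. Z. \textbf{223} (1996), 547--559.

\bibitem[CO06]{CO06} C.-H.~Cho and Y.-G.~Oh, \emph{Floer cohomology and disc instantons
of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006),
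773--814.

\bibitem[DTVW26]{DTVW26} L.~Diogo, D.~Tonkonog, R.~Vianna and W.~Wu, \emph{An
open-string quantum Lefschetz formula: monotone case}, arXiv:2612.15246.

\bibitem[EL15]{EL15} J.~D.~Evans and Y.~Lekili, \emph{Floer cohomology of the Chiang
Lagrangian}, Selecta Math. (N.S.) \textbf{21} (2015), 1361--1404.

\bibitem[FOOO09]{FOOO09} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction, Part II}, AMS/IP Stud. Adv. Math.
\textbf{46}, 2009.

\bibitem[Kim26]{Kim26} Y.~Kim, \emph{Holomorphic disks and GIT quotients},
arXiv:2605.17298.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[MS12]{MS12} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

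\bibitem[PT20]{PT20} J.~Pascaleff and D.~Tonkonog, \emph{The wall-crossing formula and
Lagrangian mutations}, Adv. Math. \textbf{361} (2020), 106850.

\bibitem[Via14]{Via14} R.~Vianna, \emph{On exotic Lagrangian tori in $\mathbb{CP}^2$},
Geom. Topol. \textbf{18} (2014), 2419--2476.

\bibitem[Via16]{Via16} R.~Vianna, \emph{Infinitely many exotic monotone Lagrangian tori
in $\mathbb{CP}^2$}, J. Topol. \textbf{9} (2016), 535--551.

\bibitem[Via17]{Via17} R.~Vianna, \emph{Infinitely many monotone Lagrangian tori in del
Pezzo surfaces}, Selecta Math. (N.S.) \textbf{23} (2017), 1955--1996.

\end{thebibliography}

\end{document}
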